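\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\one{{\bf 1}}
\def\e{\varepsilon}
\def\pf{\noindent{\bf Proof: \ }}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt}
\def\endpf{\qed\medskip}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Positive Schauder bases for Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Banach lattice with a Schauder basis has one consisting of positive vectors if it is not superreflexive, or if it has uniformly complemented sublattices of all finite dimensions. This covers every separable rearrangement invariant function space. We also give a single sequence of non-negative functions which is an almost greedy Schauder basis of $L_p(0,\infty)$ for all $1\le p<\infty$.
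\end{abstract}

\section{Introduction}

In \cite{js}, Johnson and Schechtman showed that $L_1$ has a Schauder basis of non-negative functions. The question came from Powell and Spaeth \cite{ps}, who had proved that such a basis of $L_p$ can never be unconditional. Freeman, Powell and Taylor \cite{fpt} settled the case of $L_2$. Recently Freeman, Liehr and Taylor \cite{flt} obtained, for each fixed $1\le p<\infty$ and $\e>0$, a non-negative basis of $L_p$ with constant less than $1+\e$. Beyond $L_p$, Problem 5.4 of \cite{fpt} asks for further Banach lattices with positive bases, and for lattices that have a basis but no positive one.

Section \ref{lattices} contains our main result, Theorem \ref{main}. A Banach lattice $X$ with a basis has a positive basis whenever $X$ is not superreflexive or satisfies the following condition.
\begin{itemize}
\item[$(*)$] There is $\lambda<\infty$ such that, for every $n$, some $n$ disjoint positive unit vectors of $X$ span a $\lambda$-complemented subspace.
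\end{itemize}
The given basis need not be related to the order in any way. In particular, every separable rearrangement invariant function space has a non-negative basis. We do not know whether $(*)$ can be dropped in the superreflexive case, nor do we know an infinite dimensional lattice that fails $(*)$. A reflexive one would give a negative answer to the question, recorded as open in \cite[Section 4]{fht}, of whether every reflexive Banach lattice contains a complemented positive disjoint sequence.

In Section \ref{greedy} we return to $L_p(0,\infty)$. We construct one sequence of non-negative step functions which is a basis for all $1\le p<\infty$ at once. For every $p$ it is almost greedy, and the norms of its coordinate projections of rank $m$ grow as slowly with $m$ as we please. Thus the theorem of Powell and Spaeth does not extend to almost greedy bases and admits no quantitative form in terms of these norms. We make no attempt to bring the basis constants close to one.

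Several ideas are borrowed. The pairing of the vectors of a given basis with spare disjoint positive vectors is from \cite{js}. The use of very conditional positive bases in the spare room, and the triangular shape (\ref{vj}) of these bases, are from \cite{fpt}. The removal of negative parts by small rank one perturbations of the identity appears in \cite{flt}, as does the use of the summing basis for this purpose. The last step of Section \ref{greedy} is the method of Dilworth, Kalton and Kutzarova \cite{dkk} (see also \cite{aadk}), arranged so as to preserve positivity.

Our terminology is that of \cite{lt1,lt2}. Scalars are real and ``basis'' means Schauder basis. Two sequences are $C$-equivalent if the linear map taking one to the other and its inverse both have norm at most $C$. We use repeatedly that if the summands of a finite dimensional decomposition (FDD) have bases with uniformly bounded constants, then these bases, written one after another, form a basis.

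\section{Positive Schauder bases for Banach lattices}\label{lattices}

Let $E$ be a sequence space whose unit vectors $\{e_i\}$ form a normalized $1$-subsymmetric basis; that is, the basis is $1$-unconditional and $1$-equivalent to each of its subsequences. We write $E_N$ for the span of $e_1,\dots,e_N$. Call $E$ {\em admissible} if $E=\ell_1$, or $E=c_0$, or there are $1<p\le q<\infty$ and $M$ such that
\begin{equation}\label{est}
M^{-1}\Big(\sum_i\|x_i\|^q\Big)^{1/q}\le\Big\|\sum_i x_i\Big\|\le M\Big(\sum_i\|x_i\|^p\Big)^{1/p}
\end{equation}
for all finite disjoint families $\{x_i\}$.

For an $N\times N$ matrix $A=(a_{ij})$ and $1\le t\le N$, let $A^{(t)}$ be the matrix obtained by keeping the entries with $\min(i,j)\le t\le\max(i,j)$ and replacing the others by zero.

\begin{lm}\label{matrix}
If $E$ satisfies {\rm(\ref{est})} and $\e>0$, then there are $N$ and a doubly stochastic $N\times N$ matrix $A$ such that $\|A^{(t)}\|_{E_N\to E_N}\le\e$ for all $t$.
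\end{lm}
\pf
Put $\varphi(n)=\|e_1+\dots+e_n\|$. For every set $I$ of $n$ integers,
\begin{equation}\label{avg}
\Big|\sum_{i\in I}x_i\Big|\le\frac{2n}{\varphi(n)}\|x\|\qquad(x\in E).
\end{equation}
To see this standard fact, we may assume that $x$ is supported on $I=\{1,\dots,n\}$. The sum of the shifts of $x$ by $0,1,\dots,2n-2$ places then has $n$ coordinates equal to $\sum_i x_i$, and has norm at most $2n\|x\|$.

Let $N=2^L$. For $1\le m\le L$, cut $\{1,\dots,N\}$ into consecutive blocks of length $2^m$, and let $A_m$ be the matrix that averages over these blocks. We take $A=L^{-1}\sum_{m=1}^L A_m$.

Fix $t$ and let $I_m$ be the block of length $2^m$ containing $t$. Put $J_1=I_1$ and $J_m=I_m\setminus I_{m-1}$ for $m>1$. Suppose that $t$ lies between $i\in J_r$ and $j\in J_s$. A block of length $2^m$ containing both $i$ and $j$ must be $I_m$, so $m\ge\max(r,s)$. Hence, entrywise,
\[
0\le A^{(t)}\le\frac2L\sum_{r,s=1}^L R_{r,s},\qquad
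R_{r,s}x=2^{-\max(r,s)}\Big(\sum_{j\in J_s}x_j\Big)\one_{J_r}.
\]
By (\ref{est}), $M^{-1}2^{k/q}\le\varphi(2^{m+k})/\varphi(2^m)\le M2^{k/p}$ for $k\ge0$. Applying (\ref{avg}) to $x\one_{J_s}$ and $I_s$, we get
\[
\|R_{r,s}x\|\le 2^{1+s-\max(r,s)}\frac{\varphi(2^r)}{\varphi(2^s)}\|x\one_{J_s}\|
\le 2M\,2^{-\gamma|r-s|}\|x\one_{J_s}\|,
\]
where $\gamma=\min(1-1/p,1/q)>0$. For a fixed integer $k$ the vectors $R_{s+k,s}x$ are disjoint. So (\ref{est}) and H\"older's inequality give
\[
\Big\|\sum_sR_{s+k,s}x\Big\|\le 2M^22^{-\gamma|k|}\Big(\sum_{s=1}^L\|x\one_{J_s}\|^p\Big)^{1/p}
\le 2M^32^{-\gamma|k|}L^{1/p-1/q}\|x\|.
\]
Summing over $k$, we find that $\|A^{(t)}\|\le C(M,p,q)L^{1/p-1/q-1}$. This tends to zero as $L\to\infty$.
\endpf

Given a non-negative $N\times N$ matrix $A$ and $\beta>0$, consider the positive basis
\begin{equation}\label{vj}
v_{2j-1}=(e_j,\beta^{-1}Ae_j),\qquad v_{2j}=(0,e_j)\qquad(1\le j\le N)
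\end{equation}
of $\R^N\oplus\R^N$. The expansion of $(x,x')$ is $\sum_jx_jv_{2j-1}+\sum_j(x'-\beta^{-1}Ax)_jv_{2j}$. If $Q_t$ is the projection onto the first $t$ coordinates, the partial sums of this expansion are
\begin{equation}\label{partial}
(Q_tx,Q_sx')+\big(0,\beta^{-1}(AQ_t-Q_sA)x\big),\qquad s\in\{t-1,t\}.
\end{equation}
The $(i,j)$ entry of $AQ_t-Q_sA$ is $a_{ij}(\one_{\{j\le t\}}-\one_{\{i\le s\}})$. Therefore, entrywise,
\begin{equation}\label{dom}
|AQ_t-Q_sA|\le A^{(t)}.
\end{equation}

\begin{pr}\label{block}
Let $E$ be admissible and $\delta>0$. For some $d$ there are a positive basis $v_1,\dots,v_d$ of $E_d$ with constant at most $2$, a positive vector $v_0\in E_d$, and functionals $\sigma,\psi\in E_d^*$ with $\psi\ge0$, such that
\[
\|v_0\|\le2,\quad\|\sigma\|\le2,\quad\sigma(v_0)=1,\quad\|\psi\|\le\delta,
\]
and $|\sigma(v_j)|\le\psi(v_j)$ for $1\le j\le d$.
\end{pr}
\pf
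Suppose first that $E$ satisfies (\ref{est}). Put $\beta=\delta/2$ and take $N$ and $A$ from Lemma \ref{matrix} with $\e=\beta$. Let $d=2N$ and write the elements of $E_d$ as pairs $(x,x')$, where $x$ lists the first $N$ coordinates and $x'$ the last $N$. By (\ref{partial}) and (\ref{dom}), the basis (\ref{vj}) has constant at most $2$. The functional $\rho(x)=\varphi(N)N^{-1}\sum_ix_i$ has norm at most $2$ on $E_N$ by (\ref{avg}). Set
\[
\sigma(x,x')=\rho(x),\qquad\psi(x,x')=\beta\rho(x'),\qquad v_0=\varphi(N)^{-1}(e_1+\dots+e_N,0).
\]
Since the columns of $A$ sum to one, $\psi(v_{2j-1})=\rho(Ae_j)=\rho(e_j)=\sigma(v_{2j-1})$. Also $\psi(v_{2j})\ge0=\sigma(v_{2j})$.

For the other two spaces fix an even $d\ge1/\delta$. If $E=\ell_1$, let $v_j=e_j+e_{j+1}$ for $1\le j<d$, let $v_d=e_d$, and set
\[
\sigma(e_j)=(-1)^{j-1}\frac{d+1-j}{d},\qquad\psi(e_j)=\frac1d,\qquad v_0=e_1.
\]
For $t<d$ the $t$-th partial sum of $x$ is $Q_tx+(x_t-x_{t-1}+\dots\pm x_1)e_{t+1}$, so the basis constant is at most $2$.

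If $E=c_0$, let $v_j=e_j+\dots+e_d$ for $1\le j\le d$ and set
\[
\sigma(e_j)=\frac{(-1)^j}{d},\qquad\psi(x)=\frac{x_d}{d},\qquad v_0=2(e_2+e_4+\dots+e_d).
\]
Now the $t$-th partial sum of $x$ is $(x_1,\dots,x_t,x_t,\dots,x_t)$, so the basis is monotone. In both cases $|\sigma(v_j)|\le1/d\le\psi(v_j)$ for $1\le j\le d$.
\endpf

The functional $\sigma$ allows such a basis to absorb one extra dimension.

\begin{lm}\label{adjoin}
Let $v_1,\dots,v_d$ be a basis of a normed space $V$ with constant at most $2$. Let $\sigma\in V^*$ and $v_0\in V$ have norms at most $2$, with $\sigma(v_0)=1$. Give $\R y\oplus V$ the norm $\|ay+v\|=|a|+\|v\|$. Then
\[
v_1+\sigma(v_1)y,\ \dots,\ v_d+\sigma(v_d)y,\ v_0
\]
is a basis of $\R y\oplus V$ with constant at most $30$.
\end{lm}
\pf
The map $\Gamma w=w+\sigma(w)y$ has norm at most $3$ on $V$. Given $ay+v$, put $c=\sigma(v)-a$ and $w=v-cv_0$. Then $\sigma(w)=a$, so $ay+v=\Gamma w+cv_0$, and $\|w\|\le5(|a|+\|v\|)$. Thus the $d+1$ vectors span, and the first $d$ partial sums of $ay+v$ are the images under $\Gamma$ of the partial sums of $w$.
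\endpf

Next we place a copy of $E_d$, with $d$ as large as we wish, beside each vector that has to be absorbed. Some care is needed, because the complement of a well complemented subspace need not inherit a good basis.

\begin{pr}\label{fdd}
Let $X$ be an infinite dimensional Banach lattice with a basis. Assume that $X$ is not superreflexive or satisfies $(*)$. Then there are an admissible $E$ and a constant $C$ with the following property. For every sequence $\{d_n\}$ of positive integers, $X$ has an FDD
\[
[y_1],\ V_1,\ [y_2],\ V_2,\ \dots
\]
with constant at most $C$, in which $\|y_n\|=1$ and $V_n$ has a basis of positive vectors that is $C$-equivalent to the unit vector basis of $E_{d_n}$.
\end{pr}
\pf
Suppose first that $X$ is not reflexive. Then $X$ contains a positive disjoint sequence $\{u_i\}$ equivalent to the unit vector basis of $E=c_0$ or of $E=\ell_1$ \cite[2.4.15]{mn}. Its closed span is complemented, by Sobczyk's theorem in the first case and by \cite[2.3.11]{mn} in the second. Write $X=W\oplus[u_{2i-1}]\oplus[u_{2i}]$. The space $W\oplus[u_{2i-1}]$ is isomorphic to $X$, so it has a normalized basis $\{y_n\}$. Let the $V_n$ be spanned by successive groups of $d_n$ of the vectors $u_{2i}$. The resulting constants have a bound independent of $\{d_n\}$.

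From now on $X$ is reflexive.

\smallskip
{\em Step 1. The choice of $E$.} We claim that there are an admissible $E$ and $\lambda\ge1$ such that $X$ contains {\em good} $n$-tuples for every $n$. By this we mean $n$ disjoint positive unit vectors which are $2$-equivalent to the basis of $E_n$ and have a $\lambda$-complemented span. Coordinate projections on the span of disjoint vectors are contractive, so a subtuple of a good tuple is good.

By \cite[Theorem 1.f.12]{lt2}, a lattice with no lower $q$-estimate for any $q<\infty$ contains disjoint vectors almost isometrically equivalent to the basis of $\ell_\infty^n$, for each $n$. A lattice with no upper $p$-estimate for any $p>1$ contains $\ell_1^n$ in the same way. Taking absolute values and normalizing, we may assume that these vectors $u_1,\dots,u_n$ are positive unit vectors. The copies of $\ell_\infty^n$ are uniformly complemented by the Hahn--Banach theorem. For $\ell_1^n$, choose $f\in X^*$ with $\|f\|\le1$ and $f(u_i)\ge1/2$ for all $i$. Replacing $f$ by $|f|$, we may assume that $f\ge0$. If $\Pi_i$ is the projection onto the band generated by $u_i$, then $x\mapsto\sum_i f(\Pi_ix)u_i/f(u_i)$ is a projection of norm at most $2$. So in these two cases the claim holds with $E=c_0$ or $E=\ell_1$.

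In the remaining case $X$ itself satisfies (\ref{est}) for some $1<p\le q<\infty$. It is then superreflexive \cite[Theorems 1.f.1 and 1.f.7]{lt2}, so $(*)$ holds. We use the spreading model argument of \cite{bs}. The normalized $1$-unconditional norms on $\R^m$ form a compact set. Hence, by the finite Ramsey theorem, a long enough tuple as in $(*)$ has a subtuple $u^n_1,\dots,u^n_n$ in which any two subtuples of equal length are $(1+1/n)$-equivalent. Along a subsequence of the integers $n$, the norms $\|\sum_{i\le m}a_iu^n_i\|$ converge uniformly on bounded subsets of $\R^m$, for each $m$. The limit defines a $1$-subsymmetric space $E$ satisfying (\ref{est}). For fixed $m$ and large $n$ in the subsequence, $u_1^n,\dots,u_m^n$ is good.

\smallskip
{\em Step 2. Good tuples inside blocks of a basis.} The lattice $X$ is order continuous and has a weak unit. By \cite[Theorem 1.b.14]{lt2} we may regard $X$ and $X^*$ as function lattices over a probability space $(\Omega,\nu)$, paired by integration. Since $X^*$ is also order continuous, for each $f\in X^*$ we have $\|f\one_B\|\to0$ as $\nu(B)\to0$. Consequently, for $\eta>0$, there is a bound on the size of a disjoint family of unit vectors $u$ with $|f(u)|\ge\eta$. By discarding boundedly many vectors from long good tuples, we obtain good tuples of any given length on whose span a given finite rank operator has arbitrarily small norm.

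Let $\{x_n\}$ be a basis of $X$ with partial sum projections $P_n$ and constant $K$, and let $\{d_n\}$ be given. Put $n_0=0$, $n_1=1$, $N_1=0$ and $U_1=\{0\}$. Once $n_k$ is known, let
\[
N_{k+1}=d_1+\dots+d_{n_k}.
\]
Choose a good $N_{k+1}$-tuple on whose span $U_{k+1}$ the operator $P_{n_k}$ is small. Then choose $n_{k+1}>n_k$ so that $I-P_{n_{k+1}}$ is small on $U_{k+1}$. Writing $\Delta_k=P_{n_k}-P_{n_{k-1}}$, we can arrange in this way that
\[
\|(I-\Delta_k)|_{U_k}\|\le 2^{-k}/(8\lambda K)\qquad(k\ge1).
\]
Let $R_k$ be a projection of $X$ onto $U_k$ of norm at most $\lambda$. On $U_k$ the operator $R_k\Delta_k$ is within $1/2$ of the identity. Hence
\[
\Theta_k=(R_k\Delta_k|_{U_k})^{-1}R_k\Delta_k:X\to U_k
\]
has norm at most $4\lambda K$, and $S=I+\sum_k(I-\Delta_k)\Theta_k$ satisfies $\|S-I\|\le1/2$. For $u\in U_k$ we have $\Theta_k\Delta_ku=u$ and $\Theta_l\Delta_ku=0$ for $l\ne k$, so $S\Delta_ku=u$. Thus $\{Sx_n\}$ is a basis with constant at most $3K$, and
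\[
U_k\subset X_k:={\rm span}\{Sx_n:n_{k-1}<n\le n_k\}.
\]

\smallskip
{\em Step 3. Shifting the $U_k$.} In this step ``uniformly'' means with a bound depending only on $\lambda$ and $K$. Put $W_k=X_k\cap\ker R_k$, so that $X_k=U_k\oplus W_k$. Since $U_1=\{0\}$, the sequence $W_1,U_2,W_2,U_3,\dots$ is an FDD of $X$ with uniformly bounded constant. The same is then true of the sequence $G_k=W_k\oplus U_{k+1}$.

Cut the tuple that spans $U_{k+1}$ into consecutive groups to get
\[
U_{k+1}=U_k'\oplus V_{n_{k-1}+1}\oplus\dots\oplus V_{n_k},\qquad\dim U_k'=N_k,\quad\dim V_n=d_n.
\]
Both $U_k'$ and $U_k$ are spanned by good $N_k$-tuples. It follows that $Y_k=W_k\oplus U_k'$ is uniformly isomorphic to $W_k\oplus U_k=X_k$. Therefore $Y_k$ has a normalized basis $\{y_n\}_{n_{k-1}<n\le n_k}$ with uniformly bounded constant. Now
\[
G_k=Y_k\oplus\big(V_{n_{k-1}+1}\oplus\dots\oplus V_{n_k}\big),
\]
and the projections onto these two summands are uniformly bounded. Interlacing the spaces $[y_n]$ with the spaces $V_n$ therefore decomposes $G_k$ with uniformly bounded constant. These decompositions, taken in order, form the required FDD.
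\endpf

\begin{thm}\label{main}
Let $X$ be a Banach lattice with a Schauder basis. If $X$ is not superreflexive, or if $X$ satisfies $(*)$, then $X$ has a Schauder basis consisting of positive vectors.
\end{thm}
\pf
Take $E$ and $C$ from Proposition \ref{fdd}. For each $n$ apply Proposition \ref{block} with $\delta=2^{-n}/(4C^2)$, obtaining $d_n$, $\{v^n_j\}_{j=0}^{d_n}$, $\sigma_n$ and $\psi_n$. Now take the FDD of Proposition \ref{fdd} for this sequence $\{d_n\}$, and transfer the vectors and functionals from $E_{d_n}$ to $V_n$. The $v_j^n$ become positive vectors of $X$.

The spaces $F_n=[y_n]\oplus V_n$ form an FDD of $X$. By Lemma \ref{adjoin}, the vectors
\[
z_j^n=v_j^n+\sigma_n(v_j^n)y_n\quad(1\le j\le d_n),\qquad z^n_{d_n+1}=v_0^n
\]
form a basis of $F_n$ whose constant is bounded independently of $n$. So the $z_j^n$, in lexicographic order, are a basis of $X$.

Extend $\psi_n$ to $X$ by composing it with the FDD projection onto $V_n$, which has norm at most $2C$. Then $\|\psi_n\|\le2^{-n-1}$, so
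\[
Tx=x+\sum_{n=1}^\infty\psi_n(x)|y_n|
\]
satisfies $\|T-I\|\le1/2$. Hence $\{Tz_j^n\}$ is also a basis of $X$. The functional $\psi_n$ vanishes on every $y_m$, and on $V_m$ for $m\ne n$. Thus, for $1\le j\le d_n$,
\[
Tz_j^n=v_j^n+\sigma_n(v_j^n)y_n+\psi_n(v_j^n)|y_n|\ge v_j^n\ge0,
\]
while $Tz^n_{d_n+1}=v_0^n+\psi_n(v_0^n)|y_n|\ge0$.
\endpf

\begin{co}
The following Banach lattices have positive Schauder bases.
\begin{itemize}
\item[\rm(a)] Every non-reflexive Banach lattice with a basis.
\item[\rm(b)] Every Banach lattice with a basis that has infinitely many disjoint atoms, or has a complemented infinite sequence of disjoint positive unit vectors.
\item[\rm(c)] Every separable rearrangement invariant function space on $(0,1)$ or $(0,\infty)$; in particular, the separable Orlicz and normed Lorentz spaces.
\end{itemize}
\end{co}
\pf
Part (a) is immediate. In (b) condition $(*)$ holds; for atoms, use the band projections. In (c), conditional expectations are contractive \cite[Theorem 2.a.4]{lt2}, so normalized indicators of disjoint intervals give $(*)$ with $\lambda=1$. To get a basis, list the Haar systems of the unit intervals, constant functions included, in one sequence that preserves the order of each. The partial sum projections are conditional expectations followed by restriction to a set, and so are contractive. The span is dense because a separable rearrangement invariant space is order continuous.
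\endpf

\section{Almost greedy non-negative bases in $L_p$}\label{greedy}

For a normalized basis and a finite set $\Lambda$ of indices, let $P_\Lambda$ be the corresponding coordinate projection. The set $\Lambda$ is {\em greedy} for $f$ if no coefficient of $f$ outside $\Lambda$ is larger in modulus than a coefficient inside $\Lambda$. The basis is {\em almost greedy} if there is $C$ such that
\[
\|f-P_\Lambda f\|\le C\inf\{\|f-P_{\Lambda'}f\|:|\Lambda'|=|\Lambda|\}
\]
whenever $\Lambda$ is greedy for $f$. By \cite[Theorem 3.3]{dkkt}, this holds if and only if the basis is both quasi-greedy and democratic. {\em Quasi-greedy} means that $\|P_\Lambda f\|\le C\|f\|$ whenever $\Lambda$ is greedy for $f$. {\em Democratic} means that any two sums of the same number of distinct basis vectors have comparable norms.

\begin{thm}\label{ag}
Let $\omega:\N\to[1,\infty)$ be non-decreasing and unbounded. There is a sequence $\{f_j\}$ of non-negative, boundedly supported step functions on $(0,\infty)$ such that, for every $1\le p<\infty$, the sequence $\{f_j/\|f_j\|_p\}$ is an almost greedy Schauder basis of $L_p(0,\infty)$, and
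\[
\|P_\Lambda\|_{L_p\to L_p}\le C_p\,\omega(|\Lambda|)
\]
for all finite non-empty $\Lambda$, with $C_p$ independent of $\Lambda$.
\end{thm}

Since a non-negative basis of $L_p$ is never unconditional \cite{ps}, the theorem is false for bounded $\omega$. For the same reason ``almost greedy'' cannot be replaced by ``greedy'', as greedy bases are unconditional \cite{kt}.

Here is the plan. We repeat the proof of Theorem \ref{main}, placing the second coordinate in (\ref{vj}) on a set whose measure is $\beta$ times that of the first. This makes $\beta^{-1}A$ a contraction in $L_1$, and by interpolation the $n$-th block then works for all $p\le n+1$. We also leave out a subspace $Z$ of mean zero functions, and make each basis vector dominate the indicator of an interval of its own. This domination lets us put $Z$ back by the method of \cite{dkk} without losing positivity.

Fix powers of two $2\le M_1<M_2<\dots$ with $\omega(M_k)\ge k$. For a sequence of bounded intervals $B_k$, let $B_{k,i}$, $1\le i\le M_k$, be the partition of $B_k$ into $M_k$ intervals of equal length. Let $Z$ be the space of functions in $L_p$ that are constant on each $B_{k,i}$ and have mean zero on each $B_k$.

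\begin{pr}\label{simul}
There are a partition of $(0,\infty)$ into bounded intervals $B_k$ and boundedly supported step functions $x_k\ge\one_{B_k}$ such that, for every $1\le p<\infty$, the sequence $\{|B_k|^{-1/p}x_k\}$ is a seminormalized basis of a closed complement of $Z$ in $L_p(0,\infty)$.
\end{pr}
\pf
For a bounded interval $I$, let $h_I$ be $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. By the Haar system of $I$ we now mean the functions $h_J$, with $J$ a dyadic subinterval of $I$, in their usual order. It is a monotone basis of the mean zero functions in $L_p(I)$.

\smallskip
{\em The intervals.} We work in stages. Stage $n$ starts from a number $\mu=\mu_n>0$, specified below. Put $\beta=2^{-n}$ and take $N$ and $A$ from Lemma \ref{matrix} with $E=\ell_{n+1}$ and $\e=\beta$. Starting where the previous stage ended, or at $0$ if $n=1$, lay down the following adjacent intervals, which we call {\em cells}:
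\begin{itemize}
\item $D_1,\dots,D_N$, each of length $\mu/N$, with union $D(n)$;
\item $D_1',\dots,D_N'$, each of length $\beta\mu/N$, with union $D'(n)$;
\item $D_0$, of length $\mu$.
\end{itemize}
The next $2N+2$ terms of the sequence $\{B_k\}$ are $D_1,D_1',\dots,D_N,D_N'$ and the two halves of $D_0$, in this order. We say that the stage {\em releases} the one term system $h_{D_0}$ and the Haar systems of the finitely many new intervals $B_{k,i}$. Number the systems consecutively as they are released.

Let $\mu_1=1$ and let $y_1$ be the function $h_{D_0}$ of stage $1$. For $n>1$, consider the functions released before stage $n$ and not yet used. Let $y_n$ be one of them, say the $r$-th term of the $s$-th system, for which $r+s$ is least, and let $\mu_n$ be the length of its support. Then $\{y_n\}$ lists every released function exactly once and preserves the order of each system. The lengths of the supports in a single Haar system have infinite sum. So $\sum\mu_n=\infty$, and the cells cover $(0,\infty)$.

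\smallskip
{\em A decomposition.} Fix $p$. Let $\E_0$, $\E_1$ and $\E_2$ be the operators of averaging over the cells, the $B_k$ and the $B_{k,i}$, respectively. Each of these partitions refines the preceding one. Hence $L_p=U\oplus Y\oplus Z$, where
\[
U=\E_0L_p,\qquad Y=(\E_1-\E_0)L_p\oplus(I-\E_2)L_p,\qquad Z=(\E_2-\E_1)L_p.
\]
The first summand of $Y$ is spanned by the disjoint functions $h_{D_0}$. The second is the $\ell_p$-sum of the mean zero parts of the spaces $L_p(B_{k,i})$. Therefore $\{y_n\}$ is a basis of $Y$. Let $U_n$ be the span of the indicators of the cells of stage $n$. Since $U$ is the $\ell_p$-sum of the $U_n$, the spaces $F_n=[y_n]\oplus U_n$ form an FDD of $U\oplus Y$.

\smallskip
{\em A basis of $U\oplus Y$.} In the notation of stage $n$, put
\[
v_{2j-1}=\one_{D_j}+\beta^{-1}\sum_{i=1}^Na_{ij}\one_{D_i'},\qquad v_{2j}=\one_{D_j'}\qquad(1\le j\le N),
\]
and let $V$ be the span of these functions. Define
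\begin{equation}\label{z}
\begin{aligned}
z^n_{2j-1}&=v_{2j-1}+\frac{y_n}{2N},&\qquad z^n_{2j}&=v_{2j}\qquad(1\le j\le N),\\
z^n_{2N+1}&=\one_{D(n)}+\one_{D_0},& z^n_{2N+2}&=\one_{D_0}.
\end{aligned}
\end{equation}
None of these functions depends on $p$.

Assume that $n+1\ge p$. Regard the matrix $\beta^{-1}A^{(t)}$ as an operator from ${\rm span}\{\one_{D_j}\}_{j=1}^N$ to ${\rm span}\{\one_{D_j'}\}_{j=1}^N$. Its $L_r$ norm is $\beta^{1/r-1}\|A^{(t)}\|_{\ell_r\to\ell_r}$. This is at most $1$ for $r=1$, because $A$ is doubly stochastic, and for $r=n+1$, by the choice of $A$. By the Riesz--Thorin theorem it is at most $1$ for $r=p$; the matrix is non-negative, so its real and complex norms agree. From (\ref{partial}) and (\ref{dom}) we conclude that $\{v_j\}$ has basis constant at most $2$ in $L_p$. Since $Ae_j=A^{(j)}e_j$, we also get $\|v_{2j-1}\|_p\le2|D_j|^{1/p}$.

On $F_n=[y_n]\oplus V\oplus[\one_{D_0}]$ the norm is equivalent, with absolute constants, to the sum of the norms of the three components. Apply Lemma \ref{adjoin} with
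\[
y=\mu^{-1/p}y_n,\qquad\sigma(f)=\tfrac12\mu^{1/p-1}\int_{D(n)}f,\qquad v_0=2\mu^{-1/p}\one_{D(n)}.
\]
It shows that $z_1^n,\dots,z^n_{2N},\one_{D(n)},\one_{D_0}$ is a basis of $F_n$ whose constant has an absolute bound. Replacing $\one_{D(n)}$ by $\one_{D(n)}+\one_{D_0}$ changes only one partial sum projection. The change is $f\mapsto c(f)\one_{D_0}$, where $c$ is the coefficient functional of $\one_{D(n)}$. As $|D_0|=|D(n)|$, this operator has the same norm as the coordinate projection $f\mapsto c(f)\one_{D(n)}$. So the constant of the basis (\ref{z}) also has an absolute bound.

For the finitely many $n$ with $n+1<p$, (\ref{z}) is still a basis of $F_n$. Thus the functions (\ref{z}), listed stage by stage as $z_1,z_2,\dots$, form a basis of $U\oplus Y$. In this listing $z_k$ and $B_k$ occupy the same position in the same stage. Applying $\E_0$ shows that $\|z_k\|_p\ge|B_k|^{1/p}$. The bound on $\|v_{2j-1}\|_p$, together with $\|y_n/N\|_p\le(\mu/N)^{1/p}$, gives $\|z_k\|_p\le4|B_k|^{1/p}$ for all but finitely many $k$.

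\smallskip
{\em Positivity.} Let
\[
Tf=f+\sum_{n=1}^\infty\frac1{2\mu_n}\Big(\int_{D'(n)}f\Big)|y_n|.
\]
The positive operator $T-I$ has norm at most $1/2$ on $L_1$, since the sets $D'(n)$ are disjoint and $\|y_n\|_1=\mu_n$. Its norm on $L_\infty$ is at most $\sum_n2^{-n-1}=1/2$. Hence $T$ is an automorphism of $L_p$. Functions in $Y\oplus Z$ have integral zero over each cell, so $T$ fixes them. It follows that the functions $x_k=Tz_k$ form a basis of a complement of $Z$, and that $\|x_k\|_p$ is comparable to $|B_k|^{1/p}$.

Finally, $\int_{D'(n)}v_{2j-1}=\mu/N$, so
\[
Tz^n_{2j-1}=v_{2j-1}+\frac{y_n+|y_n|}{2N}\ge\one_{D_j}.
\]
Each of the other functions in (\ref{z}) already satisfies $z_k\ge\one_{B_k}$, and then $Tz_k\ge z_k$.
\endpf

\noindent{\bf Proof of Theorem \ref{ag}: \ }
With $B_k$ and $x_k$ as in Proposition \ref{simul}, our sequence is
\[
f_{k,i}=\one_{B_{k,i}}+\frac{x_k-\one_{B_k}}{M_k}\qquad(k\ge1,\ 1\le i\le M_k),
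\]
in lexicographic order. These are non-negative step functions that do not depend on $p$.

Fix $p$. Below, $C$ denotes various constants which may depend on $p$. Put $g_{k,i}=|B_{k,i}|^{-1/p}f_{k,i}$. For a finitely supported array $a=(a_{k,i})$ write
\[
\tn{a}=\Big\|\sum_{k,i}a_{k,i}g_{k,i}\Big\|_p,\qquad\bar a_k=\frac1{M_k}\sum_ia_{k,i},\qquad r_{k,i}=a_{k,i}-\bar a_k.
\]
Then
\[
\sum_{k,i}a_{k,i}g_{k,i}=\sum_{k,i}r_{k,i}\frac{\one_{B_{k,i}}}{|B_{k,i}|^{1/p}}+\sum_kM_k^{1/p}\bar a_k\frac{x_k}{|B_k|^{1/p}}.
\]
The first sum on the right lies in $Z$ and has norm $\|r\|_p\le2\|a\|_p$. So Proposition \ref{simul} gives a constant $C_0$ with
\begin{equation}\label{two}
C_0^{-1}\max\Big\{\|r\|_p,\ \sup_kM_k^{1/p}|\bar a_k|\Big\}\le\tn{a}\le C_0\Big(\|a\|_p+\sum_kM_k^{1/p}|\bar a_k|\Big).
\end{equation}

The $k$-th block $\{g_{k,i}\}_i$ spans $Z_k\oplus[x_k]$, where $Z_k$ consists of the functions in $Z$ supported on $B_k$. Since $Z$ is the $\ell_p$-sum of the $Z_k$, these spans form an FDD of $L_p$. If $a$ is supported on the $k$-th block, then
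\[
M_k^{1/p}|\bar a_k|\le\|a\|_p\le\|r\|_p+M_k^{1/p}|\bar a_k|.
\]
By (\ref{two}), each block is therefore $2C_0$-equivalent to the unit vector basis of $\ell_p^{M_k}$. Hence $\{g_{k,i}\}$ is a seminormalized Schauder basis of $L_p$.

For real $m>0$ let $S_m=\{(k,i):M_k\le m\}$. This is an initial segment of the index set. Since $M_{k+1}\ge2M_k$, we have $|S_m|\le2m$ and $\sum_{M_k\le m}M_k^{1/p}\le Cm^{1/p}$. Thus (\ref{two}) yields
\begin{equation}\label{short}
\tn{c}\le Cm^{1/p}\|c\|_\infty\qquad\text{if }{\rm supp}\,c\subset S_m.
\end{equation}
If instead $c$ vanishes on $S_m$ and has at most $m$ non-zero entries, then
\[
\sum_kM_k^{1/p}|\bar c_k|\le m^{1/p-1}\|c\|_1\le\|c\|_p,
\]
and so
\begin{equation}\label{long}
\tn{c}\le C\|c\|_p\qquad\text{if }{\rm supp}\,c\cap S_m=\emptyset\text{ and }|{\rm supp}\,c|\le m.
\end{equation}

For the rest of the proof, let $a$ be scaled so that $\tn{a}=1/C_0$. By (\ref{two}), $\|r\|_p\le1$ and $|\bar a_k|\le M_k^{-1/p}$. Given $t>0$, put $m=(2/t)^p$. Outside $S_m$ we have $|\bar a_k|<t/2$, so there $|a_{k,i}|\ge t$ implies $|r_{k,i}|\ge|a_{k,i}|/2\ge t/2$. Consequently, whenever $|a_{k,i}|\ge t$ on a set $\Lambda$,
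\begin{equation}\label{level}
|\Lambda\setminus S_m|\le m,\qquad\|a\one_{\Lambda\setminus S_m}\|_p\le2,\qquad|\Lambda|\le3m.
\end{equation}

\smallskip
{\em Democracy.} Let $c$ have finite non-empty support $\Lambda$. Then
\[
C^{-1}|\Lambda|^{1/p}\min_\Lambda|c_{k,i}|\le\tn{c}\le C|\Lambda|^{1/p}\max_\Lambda|c_{k,i}|.
\]
The left inequality is the last part of (\ref{level}) after scaling. The right one follows from (\ref{short}) and (\ref{long}) with $m=|\Lambda|$. Taking $c_{k,i}=1/\|g_{k,i}\|_p$ on $\Lambda$, we see that the normalized basis is democratic.

\smallskip
{\em Quasi-greediness.} Let $\kappa=\sup\|g_{k,i}\|_p/\inf\|g_{k,i}\|_p$. Let $\Lambda\ne\emptyset$ be greedy for $\sum a_{k,i}g_{k,i}$ with respect to the normalized basis. If some coefficient in $\Lambda$ is zero, then $a\one_\Lambda=a$. Otherwise there is $t>0$ such that $|a_{k,i}|\ge t$ on $\Lambda$ and $|a_{k,i}|\le\kappa t$ off $\Lambda$. With $m=(2/t)^p$, write
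\[
a\one_\Lambda=a\one_{S_m}-a\one_{S_m\setminus\Lambda}+a\one_{\Lambda\setminus S_m}.
\]
The first term is a partial sum, so its norm is at most $C$. The second has norm at most $Cm^{1/p}\kappa t=2C\kappa$ by (\ref{short}). The third has norm at most $C$ by (\ref{long}) and (\ref{level}). Hence $\tn{a\one_\Lambda}\le C\tn{a}$. This extends to infinite expansions, because a greedy set for $f$ is also greedy for all sufficiently long partial sums of $f$. The normalized basis is therefore almost greedy.

\smallskip
{\em Coordinate projections.} Let $\Lambda$ be any set of $m\ge1$ indices. By the choice of the $M_k$, the set $S_m$ consists of at most $\omega(m)$ blocks. On each block $a$ has $\ell_p$ norm at most $2$, so $\tn{a\one_{\Lambda\cap S_m}}\le C\omega(m)$. Outside $S_m$ we have $|\bar a_k|\le m^{-1/p}$, whence $\|a\one_{\Lambda\setminus S_m}\|_p\le\|r\|_p+1\le2$. By (\ref{long}), $\tn{a\one_{\Lambda\setminus S_m}}\le C$. Adding the two estimates gives $\|P_\Lambda\|\le C\omega(m)$.
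\endpf

\end{document}
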